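# On the tension that parameter degeneracies generate between NOνA and T2K

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NOνA and T2K data disagree mildly for normal hierarchy, and this has been explained in terms of parameter degeneracies. Its significance is quoted from the parameter goodness-of-fit (PG) test, whose $\chi^2$ distribution is derived assuming that there are no degeneracies. We remove this assumption. We derive the high-statistics distribution of the PG statistic when the experiments have $m_1$ and $m_2$ degenerate solutions, and show that degeneracies generate tension by themselves. For two or more parameters, the true $p$-value is at most $m_1m_2$ times the nominal one, and this factor cannot be lowered. It is 64 for the eight-fold degeneracy, and in an explicit example a nominal $3\sigma$ is only $2.4\sigma$. We also give a sum-rule test that degeneracies cannot affect. In a published approximation to the 2024 event rates, the tension survives this test with $p=0.035$ (statistical errors only), and $\nu_e$ appearance supplies 97% of it.

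## I. Introduction

Three-flavour oscillations depend on three mixing angles, two mass-squared differences and the phase $\delta_{\rm CP}$. The long-baseline experiments NOνA and T2K are sensitive to the mass hierarchy, which may be normal (NH) or inverted (IH), to the octant of $\theta_{23}$, and to $\delta_{\rm CP}$. Different choices of these unknowns can give almost the same event rates.

For NH the two experiments prefer different values of $\delta_{\rm CP}$. Rahaman and Raut [1] compared the regions allowed by the 2020 data, channel by channel. They attributed the tension mainly to $\nu_e$ appearance, with a contribution from $\bar\nu_\mu$ disappearance, and found that vacuum oscillations reduce it. They explained it through parameter degeneracies, but did not assign it a significance.

The significance has been computed with the PG test of Maltoni and Schwetz [2] in successive global fits [3–5]. The latest gives $\chi^2_{\rm PG}=8.37$ for three degrees of freedom for NH ($p=0.039$), and 1.50 for IH [5]. A version of the test with a common prior [6] gives a similar result [5]. The collaborations have published a joint fit [7], and non-standard interactions have been proposed as the cause [8]. The PG test has also been used to forecast a tension between DUNE and T2HK [9].

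The derivation in Ref. [2] expands every fit about a unique solution. That assumption conflicts with the explanation of Ref. [1]. Monte Carlo studies have shown that degeneracies distort the distribution of $\Delta\chi^2(\delta_{\rm CP})$ [10], and have examined the PG test in sterile-neutrino fits [11]. We know of no formula or bound for the PG distribution in the presence of degenerate solutions.

In this paper we derive that distribution and the best possible constant bound on the error of the usual $p$-value. Section II sets up a test that is free of degeneracies, and Section III applies it to the data. The main results are proved in Section IV. Future experiments are considered in Section V, and Section VI concludes. All numbers follow by direct arithmetic from the formulas and published inputs given below.

## II. Analysis details

For two independent experiments, the PG statistic is

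$$
\chi^2_{\rm PG}=\min(\chi_1^2+\chi_2^2)-\min\chi_1^2-\min\chi_2^2 . \tag{1}
$$

We denote the $\chi^2_n$ density by $f_n$ and its upper tail by $S_n$, with $S_n(t)=1$ for $t\le0$. When both experiments measure $n$ parameters, the nominal $p$-value is $S_n(\chi^2_{\rm PG})$. The standard normal distribution function is $\Phi$, and $Q=1-\Phi$.

We first recall the exact dependence of the rates on $\theta_{23}$ and $\delta_{\rm CP}$ [12], with the other parameters and the hierarchy fixed. Write the mixing matrix as $U=R_{23}\Gamma R_{13}\Gamma^\dagger R_{12}$, where $\Gamma={\rm diag}(1,1,e^{i\delta_{\rm CP}})$. The matrix $\Gamma$ commutes with $R_{12}$ and with the masses, and $W=R_{23}\Gamma$ commutes with the matter potential. For any density profile, the evolution matrix is therefore $W\mathcal S'W^\dagger$, where $\mathcal S'$ contains neither $\theta_{23}$ nor $\delta_{\rm CP}$. Hence

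$$
P_{\mu e}=|\langle e|\mathcal S'|\psi\rangle|^2,\qquad
P_{\mu\mu}=|\langle\psi|\mathcal S'|\psi\rangle|^2,\qquad
\psi=(0,\;c_{23},\;s_{23}e^{-i\delta_{\rm CP}})^T .
$$

The entries of $\psi\psi^\dagger$ are affine functions of the unit vector

$$
\mathbf v=(\sin2\theta_{23}\cos\delta_{\rm CP},\ \sin2\theta_{23}\sin\delta_{\rm CP},\ \cos2\theta_{23}).
$$

So $P_{\mu e}$ is affine in $\mathbf v$ and $P_{\mu\mu}$ is quadratic. The same holds for antineutrinos, and folding with fluxes, cross sections and detector response preserves it.

Let $\xi$ list the monomials in $\mathbf v$ that occur. We take the errors to be Gaussian with fixed covariance. After subtracting constants and rescaling, the data of experiment $i$ are

$$
x_i=M_i\xi+z_i , \tag{2}
$$

with $z_1,z_2$ independent standard normal vectors. Let $M$ be the matrix obtained by stacking $M_1$ on $M_2$. Define $X$ as the statistic (1) computed with $\xi$ **unrestricted**.

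**Result 1.** *At any exposure and for all true $\theta_{23}$ and $\delta_{\rm CP}$, $X$ has the $\chi^2_\nu$ distribution with $\nu={\rm rank}\,M_1+{\rm rank}\,M_2-{\rm rank}\,M$.*

*Proof.* The three minima are squared distances to the ranges of $M$, $M_1$ and $M_2$. Thus $X=|\Pi x|^2$, where $x=(x_1,x_2)$ and $\Pi$ projects onto the orthogonal complement of ${\rm range}\,M$ inside ${\rm range}\,M_1\oplus{\rm range}\,M_2$. This subspace has dimension $\nu$. Since $\Pi M=0$, we have $\Pi x=\Pi z$. ∎

This is the linear case of Ref. [2], applied in a space where the model is exactly linear. Each component of $\Pi x$ is a sum rule among the event rates.

If a combination of appearance rates has mean $\boldsymbol\beta\cdot\mathbf v$ instead of zero, it still gives a valid test once $|\boldsymbol\beta|$ is subtracted from its absolute value.

Restricting $\xi$ to its physical values raises the joint and individual minima by amounts $d_{12}^2$, $d_1^2$ and $d_2^2$. The usual statistic is then

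$$
\chi^2_{\rm PG}=X+d_{12}^2-d_1^2-d_2^2 . \tag{3}
$$

## III. Analysis of the 2020 and 2024 data

### A. Appearance data

We use the approximate event totals of Refs. [3,4]. For each sample define $r=(N_{\rm obs}-N_{\rm bck})/\mathcal N$, with the inputs of Table I and statistical error $\sqrt{N_{\rm obs}}/\mathcal N$. The expected values for neutrinos and antineutrinos are

$$
r=(1+2A)\,a+(1+A)\,b,\qquad \bar r=(1-2A)\,a-(1-A)\,b, \tag{4}
$$

where $a=2\sin^2\theta_{23}$ and $b=-0.28\sin\delta_{\rm CP}$. The matter term is $A=\epsilon$ for T2K and $A=2\epsilon$ for NOνA, with $\epsilon=+0.05$ for NH and $-0.05$ for IH.

**Table I.** The inputs $(\mathcal N,\ N_{\rm obs},\ N_{\rm obs}-N_{\rm bck})$.

| Sample | 2020 [3] | 2024 [4] |
|---|---|---|
| T2K $\nu_e$ | (53.5, 108, 88.1) | (59, 117, 94.2) |
| T2K $\bar\nu_e$ | (16, 16, 9.8) | (13, 16, 10) |
| NOνA $\nu_e$ | (48.5, 82, 55.2) | (104, 181, 117.3) |
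| NOνA $\bar\nu_e$ | (23, 33, 19) | (23, 33, 19) |

Equation (4) has the form (2) with $\xi=(a,b)$, so $\nu=2$. Solving the T2K equations for $a$ and $b$ and substituting into the NOνA equations gives two combinations with zero mean:

$$
\Sigma=\frac{(2+3\epsilon-8\epsilon^2)\,r_T+\epsilon\,\bar r_T}{2-4\epsilon^2}-r_N,\qquad
\bar\Sigma=\frac{(2-3\epsilon-8\epsilon^2)\,\bar r_T-\epsilon\,r_T}{2-4\epsilon^2}-\bar r_N . \tag{5}
$$

Here $T$ and $N$ label T2K and NOνA. Such same-channel comparisons were proposed in Ref. [13] as a way to determine the hierarchy. Table II gives their values.

**Table II.** The sum rules, with statistical errors only. The last column is the published result of the full fit at fixed $\theta_{13}$, with three degrees of freedom [3,4].

| Data | Hypothesis | $\Sigma$ | $\bar\Sigma$ | $X$ | $p$ | $\chi^2_{\rm PG}$ |
|---|---|---|---|---|---|---|
| 2020 | NH | $0.640\pm0.280$ | $-0.30\pm0.34$ | 6.1 | 0.048 | 6.5 |
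| 2020 | vacuum | $0.509\pm0.269$ | $-0.21\pm0.35$ | 3.9 | 0.14 | |
| 2020 | IH | $0.361\pm0.258$ | $-0.13\pm0.37$ | 2.1 | 0.36 | 2.8 |
| 2024 | NH | $0.600\pm0.235$ | $-0.16\pm0.38$ | 6.7 | 0.035 | 8.0 |
| 2024 | vacuum | $0.469\pm0.224$ | $-0.06\pm0.40$ | 4.4 | 0.11 | |
| 2024 | IH | $0.321\pm0.213$ | $0.04\pm0.41$ | 2.3 | 0.32 | 1.8 |

The correlation between $\Sigma$ and $\bar\Sigma$ is below 0.03 in magnitude, so $X$ splits into a neutrino part and an antineutrino part. For NH, the neutrino part is 86% of $X$ in 2020 and 97% in 2024.

Two effects reduce the 2024 NH significance.

- An independent 5% normalisation error on each count lowers $X$ to 5.05, so that $p=0.08$. The neutrino share becomes 96%.
- Equation (4) omits the $\cos\delta_{\rm CP}$ term. The event tables of Ref. [1] at $\sin^2\theta_{23}=0.59$ put its coefficient at $+2.6$ events for NOνA and $-1.2$ for T2K, at the 2020 exposure. This corresponds to $|\boldsymbol\beta|\approx0.08$ in $\Sigma$, and lowers the statistical pull of $\Sigma$ from 2.55 to about 2.2.

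### B. Disappearance data

The sum rules hold for every $\theta_{23}$, so constraints on this angle cannot change $X$. They can change $\chi^2_{\rm PG}$. For NH, the least-squares fit of Eq. (4) to the four rates gives $\sin^2\theta_{23}=0.51$ with either data set. Data that disfavour near-maximal mixing push the joint fit away from this point. This accounts qualitatively for the role that Ref. [1] found for NOνA $\bar\nu_\mu$ disappearance.

### C. The vacuum hypothesis

For $\epsilon=0$, Eq. (5) simply equates the normalised rates of the two experiments. The value of $\Sigma$ lies about midway between its NH and IH values. Vacuum oscillations remove about a third of the NH value of $X$, and IH removes about two thirds.

## IV. Tension generated by parameter degeneracy

We now turn to the statistic (1) itself. A degeneracy arises when an experiment measures some quantities precisely, while the data that distinguish its solutions are much weaker.

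Let $\lambda$ range over a compact parameter space with $n$ continuous parameters and possibly a hierarchy label. Let $\lambda_0$ be the true point. Experiment $i$ provides two independent kinds of data:

1. Precise measurements $x_i=s\,\mu_i(\lambda_0)+z_i\in\mathbb R^n$. Here $\mu_i$ is continuous, $z_i$ is standard normal, and $s^2$ measures the exposure.
2. Further data $y_i$, with any likelihood $p_i(y|\lambda)$ that is positive and continuous in $\lambda$. These may be Poisson counts of any size.

Thus

$$
\chi_i^2(\lambda)=|x_i-s\mu_i(\lambda)|^2-2\ln p_i(y_i|\lambda).
$$

The degenerate solutions of experiment $i$ form the set

$$
D_i=\{\lambda:\ \mu_i(\lambda)=\mu_i(\lambda_0)\}.
$$

We assume that $D_i$ consists of $m_i$ interior points, at each of which $\mu_i$ has an invertible Jacobian. The common solutions form $D=D_1\cap D_2$, which contains $\lambda_0$.

The standard example has $n=4$. There $\mu_i$ consists of the atmospheric mass-squared difference, $\sin^22\theta_{23}$ and the two appearance rates, and $y_i$ is the spectral shape. The four numbers are reproduced by up to eight solutions [14].

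### A. The distribution of the PG statistic

Define

$$
g_i(\lambda)=2\ln\frac{p_i(y_i|\lambda)}{p_i(y_i|\lambda_0)},\qquad G_i=\max_{\lambda\in D_i}g_i(\lambda)\ \ge0 .
$$

For $\lambda\in D$, let $T_\lambda\subset\mathbb R^{2n}$ be the range of the Jacobian of $(\mu_1,\mu_2)$. Let $X_\lambda$ be the squared distance from $z=(z_1,z_2)$ to $T_\lambda$. Since $T_\lambda$ has dimension $n$, each $X_\lambda$ has the $\chi^2_n$ distribution.

**Result 2.** *As $s\to\infty$, for every $z$, $y_1$ and $y_2$,*

$$
\chi^2_{\rm PG}\ \to\ \chi^2_\infty=\min_{\lambda\in D}\big[X_\lambda-g_1(\lambda)-g_2(\lambda)\big]+G_1+G_2 . \tag{6}
$$

*Proof.* We localise the fits in the manner of Chernoff [15]. Let $F$ and $h$ be continuous. Suppose that $F$ has finitely many zeros $\lambda_b$, all interior, with injective Jacobians $F'_b$. We claim that

$$
\min_\lambda\big[|z-sF(\lambda)|^2+h(\lambda)\big]\ \to\ \min_b\big[{\rm dist}^2(z,{\rm range}\,F_b')+h(\lambda_b)\big]. \tag{7}
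$$

Evaluating the left side at $\lambda_b+u/s$ and then minimising over $u$ and $b$ shows that its limit superior is at most the right side.

For the converse, let $\lambda_s$ be a minimiser. The minimum is bounded above and $h$ is bounded, so $s|F(\lambda_s)|$ is bounded. Every sequence $s\to\infty$ therefore has a subsequence along which $\lambda_s$ tends to some zero $\lambda_b$. Near this zero, injectivity gives $|F(\lambda)|\ge c|\lambda-\lambda_b|$ with $c>0$. Hence $u_s=s(\lambda_s-\lambda_b)$ is bounded, and $sF(\lambda_s)=F_b'u_s+o(1)$. The limit inferior along the subsequence is then at least the right side. This proves Eq. (7).

Now subtract the constant $-2\ln p_i(y_i|\lambda_0)$ from $\chi_i^2$, which leaves Eq. (1) unchanged. Apply Eq. (7) with $F=\mu_i-\mu_i(\lambda_0)$ and $h=-g_i$. The Jacobians are onto, so $\min\chi_i^2\to-G_i$. Applied to the two experiments together, Eq. (7) gives the first term of Eq. (6). ∎

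The variable $\chi^2_\infty$ has no atoms, so the tail probabilities converge as well. For $m_1=m_2=1$ we recover the result of Ref. [2]. Writing $X_0=X_{\lambda_0}$, we distinguish two further cases.

**The combination resolves the degeneracies.** If $D=\{\lambda_0\}$, then

$$
\chi^2_\infty=X_0+G_1+G_2 , \tag{8}
$$

a sum of three independent terms. Each experiment can lower its own $\chi^2$ by moving to a false solution, but the joint fit cannot. The test counts this gain as tension.

**The degeneracies are shared.** If $\mu_2$ is a differentiable function of $\mu_1$, so that both experiments measure the same quantities, then $T_\lambda$ is the same throughout $D$. In this case

$$
\chi^2_\infty=X_0+\Big[G_1+G_2-\max_D(g_1+g_2)\Big]\ \ge X_0 . \tag{9}
$$

In both cases the true $p$-value is at least the nominal one.

### B. The largest possible effect

Define

$$
K_i={\rm E}\big[e^{G_i/2}\big]=\int\max_{\lambda\in D_i}p_i(y|\lambda)\,dy .
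$$

This is the quantity known in coding theory as the Shtarkov sum [16]. It satisfies $1\le K_i\le m_i$. We show that it plays the role of the trials factor in a look-elsewhere correction [17].

**Result 3.** *Let $n\ge2$. For every $t>0$,*

$$
\Pr(\chi^2_\infty>t)\ \le\ K_1K_2\,S_n(t)\ \le\ m_1m_2\,S_n(t). \tag{10}
$$

*If $D=\{\lambda_0\}$, then*

$$
\lim_{t\to\infty}\frac{\Pr(\chi^2_\infty>t)}{S_n(t)}=K_1K_2 . \tag{11}
$$

*For any $\mu_1,\mu_2$ with $D=\{\lambda_0\}$, no constant smaller than $m_1m_2$ makes Eq. (10) hold for all $p_1$, $p_2$ and $t$.*

*Proof.* Put $G=G_1+G_2$. Choosing $\lambda=\lambda_0$ in Eq. (6) gives $\chi^2_\infty\le X_0+G$. Since $X_0$ is independent of $G$,

$$
\Pr(\chi^2_\infty>t)\le {\rm E}\,S_n(t-G), \tag{12}
$$

with equality when $D=\{\lambda_0\}$.

For $u\ge0$ we have

$$
e^{u/2}S_n(u)=\frac{1}{2^{n/2}\,\Gamma(n/2)}\int_0^\infty(u+v)^{n/2-1}e^{-v/2}\,dv . \tag{13}
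$$

This is nondecreasing in $u$ when $n\ge2$. For $u\le0$ the same function equals $e^{u/2}$, so it is nondecreasing on the whole line. As $G\ge0$, it follows that

$$
S_n(t-G)\le e^{G/2}S_n(t).
$$

Taking the expectation, and using the independence of $G_1$ and $G_2$, proves Eq. (10).

Equation (13) also shows that $S_n(t-G)/S_n(t)\to e^{G/2}$ for fixed $G$. The ratio is bounded by the integrable variable $e^{G/2}$, so dominated convergence gives Eq. (11).

Finally, split the integral defining $K_i$ according to which solution has the largest likelihood. This gives

$$
K_i=\sum_{\lambda\in D_i}\Pr{}_\lambda\big(\text{the likelihood of }y_i\text{ selects }\lambda\big).
$$

Let $y_i$ consist of $k$ independent copies of a sample whose distribution differs between any two solutions. By the law of large numbers, every term tends to 1 as $k\to\infty$. Thus $K_1K_2\to m_1m_2$, and Eq. (11) proves the last statement. ∎

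An exact degeneracy has $K_i=1$ and does no harm. The effect comes from degeneracies that the data partly lift. Omitting the $y_i$ from the test restores its validity.

The hypothesis $D=\{\lambda_0\}$ arises naturally in oscillation experiments. Let $\theta_{23}$ and $\delta_{\rm CP}$ be the free parameters, and let $\mu_i$ be a pair of appearance rates. By Section II, $\mu_i$ is affine in $\mathbf v$, generically with a one-dimensional kernel spanned by a unit vector $\mathbf k_i$. The solutions are $\mathbf v_0$ and its mirror image $\mathbf v_0-2(\mathbf k_i\cdot\mathbf v_0)\mathbf k_i$. If $\mathbf k_i\cdot\mathbf v_0\neq0$ and the two kernels differ, all the assumptions hold and the sharp factor is 4. For two eight-fold degeneracies with only the true solution in common, it is 64.

### C. The size of the effect at ordinary thresholds

Suppose that Gaussian data separate two solutions by an expected $\Delta\chi^2=w^2$. Then $g=2wZ-w^2$ at the false solution, with $Z$ standard normal [18]. Weighting by $e^{g/2}$ shifts the mean of $Z$ to $w$. With $g_+=\max(g,0)$, this gives

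$$
{\rm E}\,e^{g_+/2}=2\Phi(w/2),\qquad
\gamma\equiv\frac{{\rm E}\,[g_+e^{g_+/2}]}{{\rm E}\,e^{g_+/2}}=\frac{w^2}{2}+\frac{w\,\Phi'(w/2)}{\Phi(w/2)} .
$$

**A resolved eight-fold degeneracy.** Take $n=4$ and $D=\{\lambda_0\}$. Let the eight predictions for each $y_i$ form a cube of side $w$, in units of the errors. Then $G$ is a sum of six independent copies of $g_+$. For all real $u$ we have $S_4(u)\ge(1+u/2)e^{-u/2}$, with equality for $u\ge0$. Equation (12) therefore gives

$$
\frac{\Pr(\chi^2_\infty>t)}{S_4(t)}\ \ge\ [2\Phi(w/2)]^6\left(1-\frac{6\gamma}{t+2}\right).
$$

The nominal $3\sigma$ threshold is $t=16.25$. For $w=1.5$, the two factors are 13.69 and 0.438. The true probability exceeds 0.016, which corresponds to $2.4\sigma$.

**A shared two-fold degeneracy.** The bracket in Eq. (9) equals $\min(|g_1|,|g_2|)$ when the experiments prefer different solutions, and vanishes otherwise. For equal separations $w$,

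$$
\Pr(\chi^2_\infty>t)=S_n(t)+2\int_0^t f_n(t-u)\,Q\!\left(\frac{u+w^2}{2w}\right)Q\!\left(\frac{u-w^2}{2w}\right)du . \tag{14}
$$

With Eq. (4) and the 2024 NH errors, the octants $\sin^2\theta_{23}=0.44$ and $0.56$ are separated by $w=1.3$ in T2K and $w=1.6$ in NOνA. Setting $w=1.4$, $n=3$ and $t=8.37$ in Eq. (14) turns $p=0.039$ into about 0.053. This only indicates the size of the effect, because the present experiments are not in the limit $s\to\infty$.

### D. Cases in which no constant factor is enough

The condition $n\ge2$ is necessary. Take $n=1$, $m_1=2$, $m_2=1$ and $w=\sqrt t$. Writing $X_0=Z_0^2$, Eq. (8) gives

$$
\frac{\Pr(\chi^2_\infty>t)}{S_1(t)}\ \ge\ {\rm E}\,\frac{Q\big(\sqrt t-Z_0^2/(2\sqrt t)\big)}{2Q(\sqrt t)} .
$$

The integrand tends to $\frac12e^{Z_0^2/2}$, whose expectation is infinite. By Fatou's lemma the ratio diverges as $t\to\infty$.

The Jacobian condition is also needed. In Eq. (4) it fails at $\delta_{\rm CP}=-90^\circ$, where the solutions $\delta_{\rm CP}$ and $180^\circ-\delta_{\rm CP}$ merge. Near this point the model is linear with one boundary.

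Consider, then, Eq. (2) with $M_1$ and $M_2$ of full column rank $n$, the constraint $\xi_1\ge0$, and true value $\xi_1=0$. Let $\sigma_1$, $\sigma_2$ and $\sigma_{12}$ be the errors on $\xi_1$ in the unrestricted individual and joint fits. Put $\rho_i=\sigma_{12}/\sigma_i$.

**Result 4.** *For every $t>0$,*

$$
\Pr(\chi^2_{\rm PG}>t)\ \ge\ \omega\,S_{n+1}(t),\qquad
\omega=\frac{\pi/2-\arcsin\rho_1-\arcsin\rho_2}{4\pi}.
$$

*Proof.* Let $u_1$, $u_2$ and $u_{12}$ be the unrestricted estimates of $\xi_1$ divided by their errors. In Eq. (3), each $d^2$ equals the corresponding $\min(u,0)^2$.

The pair $(\Pi x,u_{12})$ is a standard normal vector in $n+1$ dimensions. An individual estimate differs from the joint one by a linear function of $\Pi x$. The event $\{u_1>0,\ u_2>0,\ u_{12}<0\}$ is therefore a cone in this space. On it, $\chi^2_{\rm PG}=X+u_{12}^2$ is the squared length of the vector. Length and direction are independent, so the probability in question is at least $S_{n+1}(t)$ times the probability of the cone.

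The covariance of an individual estimate with the joint estimate is $\sigma_{12}^2$. The variables $u_1$, $u_2$ and $-u_{12}$ thus have correlations $0$, $-\rho_1$ and $-\rho_2$. The trivariate orthant formula, $\frac18+\frac1{4\pi}\sum_{j<k}\arcsin\rho_{jk}$, gives $\omega$. ∎

The weight $\omega$ is positive exactly when $\sigma_{12}^{-2}>\sigma_1^{-2}+\sigma_2^{-2}$, that is, when the combination gains from differing parameter correlations. Since $S_{n+1}/S_n$ grows like $\sqrt t$, no constant then corrects the nominal $p$-value. The test of Result 1 remains exact at such a point.

## V. Future prospects

Result 3 gives thresholds that are valid however well the degeneracies are lifted. They solve $m_1m_2\,S_n(t)=p$ and are listed in Table III.

**Table III.** Values of $\chi^2_{\rm PG}$ that guarantee the stated significance for $n=4$, under the assumptions of Result 3.

| $m_1m_2$ | 1 | 2 | 4 | 16 | 64 |
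|---|---|---|---|---|---|
| $3\sigma$ | 16.3 | 17.8 | 19.3 | 22.4 | 25.4 |
| $5\sigma$ | 34.6 | 36.0 | 37.5 | 40.4 | 43.3 |

Ref. [9] forecasts $\chi^2_{\rm PG}=16.4$ and $17.1$ between DUNE and T2HK for $n=4$. These values pass the nominal $3\sigma$ threshold, but not the guaranteed one for a single two-fold degeneracy. Whether they reach $3\sigma$ depends on how well the degeneracies are lifted, which we have not computed.

The forecasts of Ref. [1] ask when one experiment will exclude the best-fit point of the other. The sum rules also include the uncertainty of that point. Suppose the 2024 central values persist while the neutrino exposures grow by factors $k_T$ and $k_N$. The statistical pull of $\Sigma$ for NH is then approximately

$$
\frac{0.600}{\sqrt{0.0386/k_T+0.0167/k_N}} .
$$

With no new NOνA data, it reaches 3 at $k_T\approx1.65$ and saturates at 4.6. Systematic errors would lower these pulls.

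## VI. Conclusion

Parameter degeneracies create tension in the standard compatibility test even when three-flavour oscillations are correct. Equation (6) gives the high-statistics distribution of the test statistic. For two or more parameters and regular solutions, the nominal $p$-value can be too small by a factor arbitrarily close to $m_1m_2$, and never by more. Where solutions merge, there may be no constant bound.

The present NH tension remains in a sum-rule test that degeneracies cannot affect, at about $2\sigma$. It is carried almost entirely by one relation between the $\nu_e$ counts, which makes the diagnosis of Ref. [1] quantitative. These numerical statements rest on the approximation (4) and on Gaussian errors. Applying Result 1 to the full spectra requires the detector response matrices, and we have not done so.
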